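\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{teor}[lemma]{\bf Theorem}
\newtheorem{prop}[lemma]{\bf Proposition}
\newtheorem{cor}[lemma]{\bf Corollary}
\newtheorem{problem}[lemma]{\bf Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\operatorname{ad}}

\title[Solvable groups with the Magnus Property]{On nilpotent and solvable linear groups with the Magnus Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parskip}{2mm}

\begin{abstract}
In a group with the Magnus Property (MP), an element is determined by its normal closure up to conjugation and inversion. We prove that a torsion-free nilpotent MP group on $d$ generators is metabelian of class at most $d$, that class $d$ occurs, and we characterize these groups up to commensurability. This solves a problem of Klopsch, Mendon\c{c}a and Petschick. We also prove that a finitely generated linear MP group with no nonabelian free subgroup has a nilpotent metabelian subgroup of finite index. The results rest on a theorem about pro-$p$ groups: if such a group has finite rank and all its conjugacy classes are cosets, then its second derived subgroup is finite.
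\end{abstract}

\maketitle

\section{Introduction}

For elements $x,g$ of a group $G$ we put $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. We write $x^G$ for the conjugacy class of $x$, $\langle x\rangle^G$ for its normal closure, and $[x,G]$ for the subgroup generated by all the $[x,g]$, which is normal. In a profinite group these subgroups, and derived subgroups, are taken to be closed.

The group $G$ has the \textit{Magnus Property} (MP) when the equality $\langle x\rangle^G=\langle y\rangle^G$ forces $y$ to be conjugate to $x$ or to $x^{-1}$. Free groups are MP by a theorem of Magnus \cite{Magnus30}. So are orientable surface groups \cite{B}, direct products of free groups and certain crystallographic groups \cite{KK}.

Recent work has turned from examples to structure. Garonzi and Marion \cite{GM} proved that finite MP groups are solvable, with nilpotent second derived subgroup. Marion and Zalesskii \cite{MZ} extended this to profinite groups, and showed that finitely generated profinite MP groups are finite. Infinite discrete solvable groups were considered by Klopsch, Mendon\c{c}a and Petschick \cite{KMP}. They showed that torsion-free nilpotent groups of class $2$ are MP, found a finitely generated torsion-free example of class $3$, and determined the free polynilpotent MP groups. They asked whether finitely generated torsion-free nilpotent MP groups exist in every nilpotency class, and posed the problem of characterizing these groups.

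The profinite results do not apply directly to this problem, because completion destroys the Magnus Property. A related property does survive. Following Tandra and Moran \cite{TM}, we call a group $G$ \textit{flat} if $x^G=x[x,G]$ for all $x\in G$. As we shall see, a torsion-free nilpotent group is MP exactly when it is flat, and flatness passes to pro-$p$ completions. Burkett and Lewis \cite{BL} identified the finite flat groups with the GVZ-groups of character theory. They record a conjecture of Zhmud, that a finite group is metabelian if elements with equal normal closures are always conjugate, and the expectation of Berkovich that finite flat groups have bounded derived length. Our first theorem is an analogue of these statements in characteristic zero.

\begin{teor}\label{t:flat}
Let $G$ be a flat pro-$p$ group. If $G$ has finite rank, or is finitely generated and solvable, then its second derived subgroup is finite.
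\end{teor}

The idea of the proof is that flatness gives an estimate in the Lie algebra which holds uniformly along unbounded coadjoint orbits. The quantities being estimated are polynomial along unipotent orbits, so they are constant, and this yields an identity.

Theorem \ref{t:flat} leads to sharp bounds for nilpotent groups.

\begin{teor}\label{t:nil}
Let $d$ be a positive integer.
\begin{enumerate}[(i)]
\item Every $d$-generated torsion-free nilpotent MP group is metabelian and has nilpotency class at most $d$.
\item There is a $d$-generated torsion-free nilpotent MP group of class exactly $d$.
\end{enumerate}
\end{teor}

Up to commensurability, a finitely generated torsion-free nilpotent group is the same thing as its rational Mal'cev Lie algebra $\g$ (see \cite[Chapter 6]{S}). Let $J(\g)$ be the ideal of the ring of polynomial functions on $\g\oplus\g^*$ generated by the bilinear forms $(x,f)\mapsto f([x,c])$, where $c\in\g$. Recall that $q$ is \textit{integral} over an ideal $J$ if $q^n+j_1q^{n-1}+\dots+j_n=0$ for some $n\geq1$ and some $j_i\in J^i$. Together with Theorem \ref{t:nil}, the next result solves the problem from \cite{KMP}.

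\begin{teor}\label{t:char}
For a finitely generated torsion-free nilpotent group $G$ with rational Lie algebra $\g$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is commensurable with an MP group.
\item $G$ has an MP subgroup of finite index.
\item For all $a,b\in\g$, the form $(x,f)\mapsto f([[x,a],b])$ is integral over $J(\g)$.
\end{enumerate}
If the centre of $G$ is cyclic, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item The composite of any two inner derivations of $\g$ is an inner derivation.
\end{enumerate}
\end{teor}

For a large class of solvable groups nilpotency need not be assumed.

\begin{teor}\label{t:solv}
Let $G$ be a finitely generated MP group which is virtually nilpotent-by-abelian. Then $G$ has a subgroup of finite index which is both nilpotent and metabelian.
\end{teor}

\begin{cor}\label{c:linear}
Let $G$ be an MP group. If $G$ is virtually polycyclic, or is a finitely generated linear group over a field and has no nonabelian free subgroup, then $G$ has a nilpotent metabelian subgroup of finite index.
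\end{cor}

Thus Theorem \ref{t:char} describes all these MP groups up to commensurability.

Our methods give no information on finite groups. In particular we do not settle the questions of Zhmud and Berkovich themselves, nor the question in \cite{MZ} of whether profinite MP groups are locally finite. We also leave open whether the hypotheses of Theorems \ref{t:flat} and \ref{t:solv} can be weakened as follows.

\begin{problem}
Does every finitely generated flat pro-$p$ group have finite rank?
\end{problem}

\begin{problem}
Is every finitely generated solvable MP group virtually nilpotent?
\end{problem}

Sections \ref{s:flat}, \ref{s:nil} and \ref{s:char} contain the proofs of Theorems \ref{t:flat}, \ref{t:nil} and \ref{t:char} respectively. Theorem \ref{t:solv} and Corollary \ref{c:linear} are proved in Section \ref{s:solv}.

\section{The proof of Theorem \ref{t:flat}}\label{s:flat}

We begin with Lie algebras, which are always finite-dimensional. Endomorphisms of a Lie algebra $\g$ act on the right. For $a\in\g$ we let $\ad a$ be the map $x\mapsto[x,a]$, and in products of operators we abbreviate it to $a$. Thus $xab=[[x,a],b]$. Let $A(\g)$ be the associative algebra generated by $\ad\g$, with no identity adjoined. An endomorphism $u$ of $\g$ acts on $\g^*$ by $(uf)(x)=f(xu)$.

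We call a Lie algebra $\g$ over $\Q_p$ \textit{uniformly flat} if for every $u\in A(\g)$ there is a $\Z_p$-lattice $B$ in $\g$ such that
\begin{equation}\label{e:uf}
xu\in[x,B]\quad\text{for all }x\in\g.
\end{equation}
The point is that $B$ does not depend on $x$. The property passes to quotients. Condition \eqref{e:uf} implies its dual:
\begin{equation}\label{e:dual}
uf\in Bf\quad\text{for all }f\in\g^*.
\end{equation}
Indeed, $Bf$ is a finitely generated $\Z_p$-submodule of $\g^*$. If it did not contain $uf$, some $x\in\g$ would satisfy $f([x,B])\subseteq\Z_p$ and $f(xu)\notin\Z_p$.

By \eqref{e:dual} the subspace $\g f$ is a submodule of $\g^*$. Its annihilator
$$\g_f=\{x\in\g: f([x,\g])=0\}=\{c\in\g: cf=0\}$$
is therefore an ideal. For real nilpotent Lie algebras this last property is the classical criterion for a coadjoint orbit to be an affine subspace (see \cite[Section 3.2]{CG}). Uniformity gives much more.

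\begin{lemma}\label{l:key}
Let $\g$ be uniformly flat and let $\delta$ be a nilpotent derivation of $\g$ which preserves every ideal. If $u\in A(\g)$, $c\in\g$ and $f\in\g^*$ satisfy $uf=cf$, then $u(\delta f)=c(\delta f)$.
\end{lemma}

\begin{proof}
For $s\in\Q_p$ let $\gamma_s=\exp(s\delta)$ and $f_s=\gamma_sf$. The automorphism $\gamma_s$ and its inverse are polynomial in $s$. They preserve the ideal $\g_f$, and hence its annihilator $W=\g f$. For $a\in\g$ we have
$$af_s=\gamma_s\big((a\gamma_s)f\big).$$
So $a\mapsto af_s$ induces an isomorphism $\theta_s:\g/\g_f\rightarrow W$ whose inverse is polynomial in $s$. Take $B$ as in \eqref{e:dual}. Then $uf_s\in Bf_s$ for every $s$, so the polynomial map $s\mapsto\theta_s^{-1}(uf_s)$ takes all its values in the image of $B$. A polynomial which is bounded on $\Q_p$ is constant. The value at $s=0$ is $c+\g_f$, whence $uf_s=cf_s$ for all $s$. Now compare the coefficients of $s$.
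\end{proof}

\begin{prop}\label{p:lie}
Let $\g$ be a uniformly flat Lie algebra.
\begin{enumerate}[(i)]
\item $\g$ is metabelian.
\item If $\g$ is nilpotent with one-dimensional centre, then $A(\g)=\ad\g$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $\g$ has a nonabelian simple quotient $\mathfrak{s}$. The Killing form identifies a nonzero $f\in\mathfrak{s}^*$ with an element of $\mathfrak{s}$, and $\mathfrak{s}_f$ with the centralizer of that element, which is not an ideal. This contradiction shows that $\g$ is solvable. Its nilradical $\mathfrak{n}$ thus contains $\g'=[\g,\g]$.

Let $a,b\in\g$ and $f\in\g^*$. By \eqref{e:dual} there is $c\in\g$ such that the operator $D=ab-c$ satisfies $Df=0$. The Leibniz rule gives
$$[x,y]D=[xD,y]+[x,yD]+[xa,yb]+[xb,ya],$$
and so
\begin{equation}\label{e:leib}
f([xa,yb]+[xb,ya])=f([yD,x])-f([xD,y])\qquad(x,y\in\g).
\end{equation}
Applying Lemma \ref{l:key} with $\delta=\ad y$ we obtain
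\begin{equation}\label{e:van}
f([xD,y])=0\qquad(x\in\g,\ y\in\mathfrak{n}).
\end{equation}
Since $f$ is arbitrary, \eqref{e:leib} and \eqref{e:van} give
\begin{equation}\label{e:id}
[[x,a],[y,b]]+[[x,b],[y,a]]=0\qquad(x,y\in\mathfrak{n},\ a,b\in\g).
\end{equation}

Assume first that $\g$ is nilpotent. Then $[[x,a],[y,b]]$ changes sign under each of the transpositions $(x\,a)$, $(a\,b)$ and $(b\,y)$, so it is alternating in all four variables. It also changes sign under the even permutation $(x\,y)(a\,b)$. Hence it is zero.

In general let $\h$ be a Cartan subalgebra and $\g=\h\oplus V$ the Fitting decomposition (see \cite[Chapters II and III]{J}). We have $[\h,V]=V\subseteq\mathfrak{n}$, and the elements $a\in\h$ acting invertibly on $V$ form a nonempty Zariski open set. Fix such an $a$. Taking $b=a$ in \eqref{e:id} gives $[V,V]=0$. So $V$ is an abelian ideal, and $\h\cong\g/V$ is metabelian by the nilpotent case. As $\g'=\h'+V$, it remains to show that $[\h',V]=0$.

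Let $x\in\h$, $y\in V$ and $f\in\g^*$, and take $D=a^2-c$ with $Df=0$. Write $\ad x=\sigma+\delta$, with $\sigma$ the semisimple part and $\delta$ the nilpotent part. Both are derivations and are polynomials in $\ad x$, so both preserve every ideal. The derivation $\sigma$ vanishes on $\h$, and hence commutes with $\ad\h$. Since $V$ is abelian, $c$ acts on $V$ as an element of $\h$ does. Therefore
$$f(yD\sigma)=f(y\sigma D)=0.$$
Also $f(yD\delta)=0$ by Lemma \ref{l:key}. Thus $f([yD,x])=0$, and \eqref{e:leib} and \eqref{e:van} yield $f([xa,ya])=0$. As $f$ is arbitrary and $Va=V$, we get $[[x,a],V]=0$. The admissible elements $a$ span $\h$, so $[\h',V]=0$.

(ii) Choose $f\in\g^*$ which is nonzero on the centre. The kernel of $f$ contains no nonzero ideal, so $f$ generates the module $\g^*$. Given $u\in A(\g)$, take $c\in\g$ with $(u-c)f=0$. Every inner derivation is nilpotent, so by Lemma \ref{l:key} the kernel of $u-c$ on $\g^*$ is a submodule. It contains $f$, and hence $u=\ad c$.
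\end{proof}

We now pass to groups. For the theory of pro-$p$ groups of finite rank we refer to \cite[Chapters 4 and 9]{DDMS}. Such a group $G$ has an open normal uniform subgroup $H=\exp L$, where $L$ is a lattice in the Lie algebra $\g$ of $G$. The cosets in $H$ of the normal subgroup $H_n=\exp(p^nL)$ correspond to the additive cosets of $p^nL$. We write $x\mapsto xg$ for the adjoint action of $g\in G$.

\begin{prop}\label{p:group}
Let $G$ be a flat pro-$p$ group of finite rank. Then its Lie algebra $\g$ is uniformly flat, and $xg-x\in[x,\g]$ for all $x\in\g$ and $g\in G$.
\end{prop}

\begin{proof}
Let $\Delta$ be the $\Z_p$-span of the endomorphisms $g-1$ of $\g$, for $g\in G$. It is closed under multiplication. For $c\in L$ the operator $\ad c$ is the logarithm of the adjoint action of $\exp c$, so it lies in $\Q_p\Delta$. Hence $A(\g)\subseteq\Q_p\Delta$, and $\ad L\subseteq p^{-M}\Delta$ for some $M\geq0$. It suffices to find $m$ such that
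\begin{equation}\label{e:goal}
p^mx\Delta\subseteq[x,L]\quad\text{for all }x\in L.
\end{equation}

Fix $x\in L$ and put $S=x\Delta$ and $T=[x,L]$, so that $T\subseteq p^{-M}S$. We first show that the orbit $xG$ equals $x+S$. Let $g,h\in G$ and $x_n=\exp(p^nx)$. By flatness there is $k_n\in G$ with $[x_n,g][x_n,h]=[x_n,k_n]$. Taking logarithms and dividing by $p^n$, we obtain from the Baker--Campbell--Hausdorff formula
$$x(g-1)+x(h-1)\equiv x(k_n-1)\pmod{p^nL}.$$
The set $\{x(g-1):g\in G\}$ is compact, so it is closed under addition. It is therefore a $\Z_p$-submodule, and equals $S$.

Next we compare the volumes of $S$ and $T$. Let $\mu$ be a Haar measure on $W=\Q_pS$, transferred to $x+W$ by translation. The compact group $G$ acts affinely on $x+W$ and so preserves $\mu$. Let $r=\dim[x,\g]\leq\dim W$. The stabilizer $G_x$ contains the exponential of the centralizer of $x$ in $L$, which is a direct summand of $L$ of corank $r$. Hence the number of $H_n$-orbits on $x+S$ is
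$$|G:G_xH_n|\leq|G:H|\,p^{nr}.$$
These orbits are permuted transitively by $G$, so they all have the same measure. For $n>M+1$ the exponential series gives
$$xH_n\subseteq x+p^nT_n,\qquad\text{where }T_n=T+p^{n-2M-2}S.$$
Consequently
$$\mu(S)\leq|G:H|\,p^{nr}\mu(p^nT_n)\leq|G:H|\,\mu(T_n).$$
Letting $n\rightarrow\infty$ we get $\mu(S)\leq|G:H|\,\mu(T)$. Thus $T$ has index at most $p^{M\dim\g}|G:H|$ in $p^{-M}S$. This bound does not depend on $x$, and \eqref{e:goal} follows.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:flat}.}
Suppose first that $G$ has finite rank. By Propositions \ref{p:lie} and \ref{p:group}, the ideal $\g'$ is abelian, $G$ preserves every ideal of $\g$, and $G$ acts trivially on $\g/\g'$. The action of $\g$ on $\g'$ factors through $\g/\g'$, so it commutes with that of $G$. Each composition factor of the $\g$-module $\g'$ is a simple module for a commutative algebra, so its endomorphism ring is a field and $G$ acts on it through an abelian group. Hence the derived subgroup $G'$ acts unipotently on $\g'$.

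Let $N=\exp(L\cap\g')$, a closed abelian normal subgroup of $G$. The open subgroup $H/N$ is central in $G/N$, so $G'N/N$ is finite by Schur's theorem. As $N$ acts trivially on $\g'$, the group induced by $G'$ on $\g'$ is finite and unipotent, and thus trivial. So $N$ is central of finite index in $G'N$. A second application of Schur's theorem shows that the derived subgroup of $G'$ is finite.

Now let $G$ be finitely generated and solvable. We prove by induction on the derived length that $G$ has finite rank. Let $K$ be the last nontrivial term of the derived series. The quotient $Q=G/K$ is flat, so it has finite rank and is finitely presented. Thus $K$ is the normal closure of finitely many elements. It is enough to show that the normal closure $E$ of one element $e\in K$ is finitely generated, that is, that $\overline{E}=E/E^p$ is finite.

Let $\mathfrak{a}$ be the augmentation ideal of $\mathbb{F}_p[[Q]]$. By flatness the $Q$-orbit of $\overline{e}$ is $\overline{e}+\overline{E}\mathfrak{a}$. Since $Q^{p^n}$ acts trivially on $\overline{E}/\overline{E}\mathfrak{a}^{p^n}$, we have
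$$|\overline{E}\mathfrak{a}:\overline{E}\mathfrak{a}^{p^n}|\leq|Q:Q^{p^n}|=O(p^{n\dim Q}).$$
For large $n$ this is smaller than $p^{p^n-1}$, so $\overline{E}\mathfrak{a}^j=\overline{E}\mathfrak{a}^{j+1}$ for some $j<p^n$. Nakayama's lemma gives $\overline{E}\mathfrak{a}^j=0$, and $\overline{E}$ is finite. $\square$

\section{The proof of Theorem \ref{t:nil}}\label{s:nil}

The following lemma connects the Magnus Property with flatness. The observations used in part (i) appear in \cite[Sections 2 and 3]{KMP}.

\begin{lemma}\label{l:mp}
Let $H$ be a finitely generated torsion-free nilpotent group with rational Lie algebra $\g$.
\begin{enumerate}[(i)]
\item $H$ is MP if and only if it is flat.
\item If $H$ is a normal subgroup of finite index $n$ in an MP group, then $H$ is metabelian, and $\g\otimes\Q_p$ is uniformly flat for every prime $p>2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\neq x\in H$ and $N=\langle x\rangle^H$. Then $[N,H]=[x,H]$ and $N=\langle x\rangle[x,H]$. The upper central factors of $H$ are torsion-free, so $N/[N,H]$ is infinite cyclic. By nilpotency, an element of $N$ has normal closure $N$ if and only if it generates $N/[N,H]$. So these elements form the two distinct cosets $x[x,H]$ and $x^{-1}[x,H]$. Each coset is invariant under conjugation, and (i) follows.

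In (ii), the elements of $x[x,H]$ also have the same normal closure in the MP group, so they form at most $2n$ classes of $H$. The same then holds in every finite $p$-quotient of $H$. If a power of $p$ is a sum of two or more powers of $p$, there are at least $p$ summands. So for $p>2n$ all finite $p$-quotients of $H$ are flat, and by compactness so is the pro-$p$ completion. This completion is torsion-free of finite rank, contains $H$, and has Lie algebra $\g\otimes\Q_p$. We conclude by Theorem \ref{t:flat} and Proposition \ref{p:group}.
\end{proof}

\begin{lemma}\label{l:class}
A uniformly flat nilpotent Lie algebra $\g$ of class $c$ satisfies $\dim\g/\g'\geq c$.
\end{lemma}

\begin{proof}
This is clear for $c\leq2$, so let $c\geq3$. Factoring out an ideal which is maximal among those not containing the last nonzero term of the lower central series, we may assume that the centre $\mathfrak{z}$ has dimension one. By Proposition \ref{p:lie}, $\g$ is metabelian and $A=\ad\g$ is a nilpotent associative algebra.

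For $z\in\g'$ and $a\in\g$ we have $az=0$ and $za=\ad[z,a]$ in $A$. Thus $I=\ad\g'=[A,A]$ is a two-sided ideal contained in $A^2$, and $C=A/I$ is a commutative algebra of dimension $\dim\g/\g'$. Elements which generate $C$ also generate $A$. As $A$ is not commutative, $\dim C/C^2\geq2$. The action of $A$ on $\g'$ factors through $C$. Let $R$ be the commutative local algebra of operators on $\g'$ spanned by $C$ and the identity.

By polarization there is $a\in\g$ with $\g'a^{c-2}\neq0$. Then $a,\dots,a^{c-2}$ are linearly independent in $C$. Suppose that $\dim C<c$. Then $C^2$ is spanned by $a^2,\dots,a^{c-2}$, we have $a^{c-1}=0$ in $C$, and $C$ is generated by $a$ and one more element $y\in\g$. Subtracting a polynomial in $a$ from $\ad y$, we may assume that $ya=0$ in $C$.

Put $w=[y,a]$. Since $a$ and $y$ generate $A$, the ideal $I$ is generated by $\ad w$. Hence $\g'=wR+\mathfrak{z}=wR$, and in particular $wa^{c-2}\neq0$. The operator $ay$ lies in $I$, so for some $r\in R$ we have
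$$ay=\ad(wr)\quad\text{and}\quad ya=\ad(w+wr).$$
Applying the first operator to $a$ gives $wra=0$, so $r$ is not a unit. Applying the second to $y$ gives $w(1+r)y=0$, so $wy=0$. Thus $y$ centralizes $\g'$ and is annihilated by $I$. But $a^{c-1}\in I$ sends $y$ to $wa^{c-2}\neq0$, a contradiction.
\end{proof}

\noindent\textit{Proof of Theorem \ref{t:nil}.}
A $d$-generated torsion-free nilpotent group has the same class as its Lie algebra $\g$, and $\dim\g/\g'\leq d$. So (i) follows from Lemmas \ref{l:mp}(ii) and \ref{l:class}.

For (ii) we use an affine group; similar groups over other rings occur in \cite{KMP}. Let $R=\Z[t]/(t^d)$ and $U=1+tR$, and let $G=R\rtimes U$ with $U$ acting by multiplication. This group is torsion-free and is generated by $1\in R$ and the units $1+t^j$ for $1\leq j<d$. For $j\geq2$ the $j$-th term of its lower central series is $t^{j-1}R$, so its class is $d$. The conjugates of $(v,u)$ are the elements $(vu'+(1-u)v',u)$ with $u'\in U$ and $v'\in R$. They form a coset of the normal subgroup $tvR+(1-u)R$. Hence $G$ is flat, and it is MP by Lemma \ref{l:mp}(i). $\square$

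\section{The proof of Theorem \ref{t:char}}\label{s:char}

We use the curve criterion for integral dependence (see \cite[Th\'eor\`eme 2.1]{LT}). It states that a complex polynomial $q$ is integral over the ideal $(q_1,\dots,q_m)$ if and only if, along every formal arc, the order of vanishing of $q$ is at least the smallest of the orders of the $q_i$. For rational polynomials, integrality over $\mathbb{C}$ and over $\Q$ are equivalent, by linear algebra.

\noindent\textit{Proof of Theorem \ref{t:char}.}
Clearly (ii) implies (i), and (iv) implies (iii).

Assume (i). Then some MP group has a normal subgroup of finite index which is torsion-free nilpotent with Lie algebra $\g$. By Lemma \ref{l:mp}(ii), $\g\otimes\Q_p$ is uniformly flat for all large $p$. If the centre of $G$ is cyclic, Proposition \ref{p:lie}(ii) now gives (iv).

To prove (iii), suppose that it fails for $a,b\in\g$, and let $c_1,\dots,c_m$ be a basis of $\g$. There are an arc $(x(t),f(t))$ and an integer $n$ such that $f([[x,a],b])$ has order $n$ in $t$, while every $f([x,c_i])$ has order greater than $n$. We may truncate the arc at degree $n$. The conditions on its coefficients consist of finitely many polynomial equations and one inequation over $\Q$. So we may assume that $x(t)$ and $f(t)$ are polynomials over a number field. This field embeds in $\Q_p$ for infinitely many $p$; choose a large one. By \eqref{e:uf} there is a constant $C$ with
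$$|f([[x,a],b])|_p\leq C\max_i|f([x,c_i])|_p$$
for all $x$ and $f$ over $\Q_p$. This fails at $(x(t),f(t))$ for small nonzero $t\in\Q_p$. So (i) implies (iii).

Finally assume (iii). Let $L_0$ be the $\Z$-span of $c_1,\dots,c_m$, let $a$ and $b$ be among the $c_i$, and let $q(x,f)=f([[x,a],b])$. In an equation $q^n+j_1q^{n-1}+\dots+j_n=0$ of integral dependence, retain only the terms of degree $2n$. Then each $j_i$ is a form of degree $i$, with rational coefficients, in the functions $f([x,c_k])$. So there is a positive integer $M$ such that $Mq(x,f)$ is an algebraic integer, and hence an integer, whenever $x\in\g$ and $f\in\g^*$ satisfy $f([x,L_0])\subseteq\Z$. Choosing $M$ to work for all pairs of basis elements, we obtain by duality
$$M[[x,L_0],L_0]\subseteq[x,L_0]\quad\text{for all }x\in\g.$$

Let $e$ be a common denominator for the coefficients of the exponential and Baker--Campbell--Hausdorff series in degrees up to the class of $\g$. For a sufficiently divisible integer $N$, the lattice $L=NL_0$ lies in $\log G$ and satisfies
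$$[L,L]\subseteq eL,\qquad[[x,L],L]\subseteq e[x,L]\quad(x\in\g).$$
Then $\Gamma=\exp L$ is a subgroup of finite index in $G$. By Lemma \ref{l:mp}(i) it suffices to show that $\Gamma$ is flat.

Fix $x\in L$ and let $I=[x,L]$. Since $[I,L]\subseteq eI$, the two series show that $I$ is $\Gamma$-invariant, that $\exp I$ is a subgroup, that $\exp(x+I)=\exp x\exp I$, and that the orbit $x\Gamma$ lies in $x+I$. It remains to show that every $y\in x+I$ lies in this orbit. Suppose that $x'\in x\Gamma$ and that $w=y-x'\in I$ belongs to the $j$-th term of the lower central series of $\g$. Since $I$ and $L$ are $\Gamma$-invariant, $I=[x',L]$, so $w=[x',c]$ for some $c\in L$. Then
$$x'\exp(\ad c)=y+\tfrac12[w,c]+\cdots$$
lies in $x\Gamma$ and agrees with $y$ modulo the $(j+1)$-st term. By induction $y\in x\Gamma$. Thus the class of $\exp x$ is the coset $\exp x\exp I$, and (ii) holds. $\square$

\section{The proofs of Theorem \ref{t:solv} and its corollary}\label{s:solv}

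We produce many elements with the same normal closure from units modulo $T^k-1$. This develops the way in which the wreath product $\Z\wr\Z$ is treated in \cite{KMP}.

Let $t,v$ be elements of a group $G$ such that $V=\langle v^{t^i}:i\in\Z\rangle$ is nilpotent. Then $V/V'$ is a cyclic $\Z[T^{\pm1}]$-module, with $T$ acting as $t$. Let $\mathfrak{j}$ be its annihilator, and for $k\geq1$ put
$$B_k=\Z[T^{\pm1}]/(\mathfrak{j},T^k-1),\qquad U_k=B_k^\times\cap\big(1+(T-1)B_k\big).$$
Represent each element of $U_k$ by a polynomial $u$ with $u(1)=1$, and choose $v_u\in V$ whose image in $V/V'$ is $v\cdot u$.

\begin{lemma}\label{l:units}
For every $u\in U_k$, the elements $t^kv_u$ and $t^kv$ have the same normal closure in $G$.
\end{lemma}

\begin{proof}
It suffices to show that $v_u=v$ in any quotient of $G$ in which one of the two elements is trivial. We keep the same notation in the quotient. If $t^kv=1$, then $t$ centralizes $v$, so $V=\langle v\rangle$ and $v_u=v^{u(1)}=v$. If $t^kv_u=1$, then $t^k\in V$, so $V/V'$ is a $B_k$-module. Since $u$ is a unit, this module is generated by $v_u$, which is centralized by $t$. As $V$ is nilpotent, $V=\langle v_u\rangle$. Again $t$ centralizes $v$, and $v_u=v$.
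\end{proof}

\noindent\textit{Proof of Theorem \ref{t:solv}.}
A finitely generated virtually nilpotent group has a torsion-free nilpotent normal subgroup of finite index. By Lemma \ref{l:mp}(ii), it is therefore enough to show that $G$ is virtually nilpotent. Assume that it is not.

Let $H$ be a normal subgroup of finite index $n$ with $H'$ nilpotent. Then $E=H'/H''$ is a finitely generated module over the Noetherian ring $\Z[H/H']$. It has a finite filtration whose factors are domains $R_i=\Z[H/H']/\mathfrak{p}_i$. Each $\mathfrak{p}_i$ lies in the support of $E$, so there is a nonzero module homomorphism $E\rightarrow R_i$. The lower central factors of $H'$ are quotients of tensor powers of $E$. If $H$ had finite image in every $R_i^\times$, a subgroup of finite index would act nilpotently on all these factors, and would be nilpotent.

So we can choose $R=R_i$ and $t\in H$ such that the image $\lambda$ of $t$ in $R^\times$ has infinite order. If possible, we make the choice so that $\Z[\lambda]$ is a polynomial ring over $\Z$, and we call this the \textit{transcendental case}. Otherwise $t$ satisfies a nonzero integer polynomial on every $R_i$, and so has a minimal polynomial on $E\otimes\Q$. In that case we replace $t$ by a power, so that the multiplicative group $\Theta$ generated by the roots of this polynomial is torsion-free.

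Take a nonzero homomorphism $\psi:E\rightarrow R$ and $v\in H'$ with $\rho=\psi(v)\neq0$. We apply Lemma \ref{l:units} to $t$ and $v$. Let $\Lambda$ be the image of $H$ in $R^\times$, and let $\widetilde{R}=R[\rho^{-1},(\lambda-1)^{-1}]$. As $R$ is a domain, $T\mapsto\lambda$ defines a homomorphism $B_k\rightarrow\widetilde{R}/(\lambda^k-1)$. For $h\in H$ we have $(t^kv_u)^h=t^k[t^k,h]v_u^h$ and
$$\psi([t^k,h])=(1+\lambda+\dots+\lambda^{k-1})\psi([t,h]),\qquad\psi(v_u)=u(\lambda)\rho.$$
So if $t^kv_u$ and $t^kv_{u'}$ are conjugate in $H$, then $u(\lambda)$ and $u'(\lambda)$ differ in $\widetilde{R}/(\lambda^k-1)$ by a factor from $\Lambda$. By Lemma \ref{l:units} and the Magnus Property, the elements $t^kv_u$ lie in at most $2n$ classes of $H$. Hence the image of $U_k$ meets at most $2n$ cosets of the image of $\Lambda$. Since $\Lambda$ is finitely generated, there is a constant $b$ such that
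\begin{equation}\label{e:gen}
\text{for every $k$, the image of $U_k$ in $\widetilde{R}/(\lambda^k-1)$ is generated by $b$ elements.}
\end{equation}

We shall contradict \eqref{e:gen}. The domain $\widetilde{R}$ is finitely generated over its subring $\Z[\lambda]$. By \cite[Proposition 5.23]{AM} there is a nonzero $s\in\Z[\lambda]$ such that every homomorphism from $\Z[\lambda]$ to an algebraically closed field which does not annihilate $s$ extends to $\widetilde{R}$.

In the transcendental case let $k$ be a large prime. There is a homomorphism $\widetilde{R}\rightarrow\mathbb{C}$ taking $\lambda$ to a primitive $k$-th root of unity $\zeta$. Every unit of $\Z[\zeta]$ congruent to $1$ modulo $\zeta-1$ lifts to a unit $u$ of $\Z[T]/(T^k-1)$ with $u(1)=1$. So the image of $U_k$ has finite index in $\Z[\zeta]^\times$, which has rank $(k-3)/2$ by Dirichlet's unit theorem. This contradicts \eqref{e:gen}.

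In the remaining case, $t$ satisfies a polynomial with roots in $\Theta$ on each tensor power of $E\otimes\Q$. Intersecting $V$ with the lower central series of $H'$, we see that the same holds on $(V/V')\otimes\Q$. As $\Theta$ is torsion-free, $T=1$ in $B_k\otimes\Q$. The additive group of $B_k$ is finitely generated, so the ideal $\mathfrak{a}=(T-1)B_k$ is finite, for every $k$.

Here either $\Z[\lambda]$ has characteristic zero and $\lambda$ is algebraic, or $\Z[\lambda]$ is a polynomial ring over a finite prime field. Put $\ell=3$ if the characteristic is $2$, and $\ell=2$ otherwise. Then $\Z[\lambda]$ has infinitely many maximal ideals not containing $s$ whose residue fields have order congruent to $1$ modulo $\ell$. Choose $b+1$ of them, with residue fields $F_0,\dots,F_b$, and extend the residue maps to $\widetilde{R}$, with values in the algebraic closures. The image of $\lambda$ in each $F_i$ is neither $0$ nor $1$. Let $k$ be a common multiple of the orders of these images.

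We obtain surjections $B_k\rightarrow F_i$ whose kernels are distinct maximal ideals not containing $\mathfrak{a}$. Only finitely many maximal ideals of $B_k$ fail to contain $\mathfrak{a}$, because each of them contains the annihilator of $\mathfrak{a}$, which has finite index. By the Chinese remainder theorem, some element of $1+\mathfrak{a}$ has any prescribed nonzero residues at these maximal ideals, and such an element is a unit. Hence $U_k$ maps onto $F_0^\times\times\dots\times F_b^\times$. This group needs $b+1$ generators, again contradicting \eqref{e:gen}. $\square$

\noindent\textit{Proof of Corollary \ref{c:linear}.}
By the Tits alternative \cite{T}, a finitely generated linear group with no nonabelian free subgroup is virtually solvable. By Mal'cev's theorems, solvable linear groups and polycyclic groups are virtually nilpotent-by-abelian (see \cite[Chapter 2]{S}). So Theorem \ref{t:solv} applies. $\square$

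\begin{thebibliography}{99}

\bibitem{AM} M. F. Atiyah, I. G. Macdonald. Introduction to commutative algebra. Addison-Wesley, Reading, MA, 1969.

\bibitem{B} O. Bogopolski. A surface groups analogue of a theorem of Magnus. In: Geometric methods in group theory, Contemporary Mathematics \textbf{372}, American Mathematical Society, Providence, RI, 2005.

\bibitem{BL} S. T. Burkett, M. L. Lewis. GVZ-groups, flat groups, and CM-groups. arXiv:1909.05841.

\bibitem{CG} L. Corwin, F. P. Greenleaf. Representations of nilpotent Lie groups and their applications, Part I. Cambridge University Press, Cambridge, 1990.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal. Analytic pro-$p$ groups. Second edition, Cambridge University Press, Cambridge, 1999.

\bibitem{GM} M. Garonzi, C. Marion. On finite groups with the Magnus Property. Bulletin of the London Mathematical Society (2024), arXiv:2310.19575.

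\bibitem{J} N. Jacobson. Lie algebras. Interscience, New York, 1962.

\bibitem{KK} B. Klopsch, B. Kuckuck. The Magnus property for direct products. Archiv der Mathematik \textbf{107} (2016), 379--388.

\bibitem{KMP} B. Klopsch, L. Mendon\c{c}a, J. M. Petschick. Free polynilpotent groups and the Magnus property. Forum Mathematicum \textbf{35} (2023), 573--590.

\bibitem{LT} M. Lejeune-Jalabert, B. Teissier. Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e. Annales de la Facult\'e des Sciences de Toulouse, Math\'ematiques \textbf{17} (2008), 781--859.

\bibitem{Magnus30} W. Magnus. \"Uber diskontinuierliche Gruppen mit einer definierenden Relation (Der Freiheitssatz). Journal f\"ur die Reine und Angewandte Mathematik \textbf{163} (1930), 141--165.

\bibitem{MZ} C. Marion, P. Zalesskii. On profinite groups with the Magnus Property. arXiv:2412.08470.

\bibitem{S} D. Segal. Polycyclic groups. Cambridge University Press, Cambridge, 1983.

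\bibitem{TM} H. Tandra, W. Moran. Flatness conditions on finite $p$-groups. Communications in Algebra \textbf{32} (2004), 2215--2224.

\bibitem{T} J. Tits. Free subgroups in linear groups. Journal of Algebra \textbf{20} (1972), 250--270.

\end{thebibliography}
\end{document}
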